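\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}

\newcommand{\eps}{\varepsilon}
\newcommand{\ur}{\mathbf{UR}}
\newcommand{\randcom}{\mathbf{R}^{\rightarrow,pub}}
\newcommand{\alice}{\mathsf{Alice}}
\newcommand{\bob}{\mathsf{Bob}}

\title{A simple proof of the optimal lower bound for universal relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the problem $\ur_k^\subset$, Alice holds $S\subseteq[n]$ and Bob holds $T\subsetneq S$. After one message from Alice, Bob has to name $\min\{k,|S\setminus T|\}$ elements of $S\setminus T$. Nelson, Pachocki, and Wang showed that with public coins and failure probability $\delta$ this takes $\Theta(\min\{n,t\log^2(n/t)\})$ bits, where $t=\max\{k,\log(1/\delta)\}$. Their theorem gives tight space bounds for sampling from turnstile streams and for finding duplicates.

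We give a short, elementary proof of the theorem for the full range of parameters. Earlier proofs treat the dependence on $\delta$ by a separate and harder argument than the dependence on $k$. We reduce the former to the latter: a protocol that finds one element with failure probability $4^{-k-1}$ can be made to list $\Omega(k)$ elements in expectation, with no extra communication. The reduction pads the input with dummy elements, and its error analysis is a union bound over the subsets of $2k$ blocks. The lower bound for listing then follows from one application of Jensen's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

An $\ell_0$-sampler processes increments and decrements to a vector $z\in\mathbb{R}^n$ and, on request, returns a random nonzero coordinate \cite{FIS08}. Such samplers are a basic component of dynamic graph algorithms \cite{AGM12}. Many applications need only \emph{support-finding}, in which any nonzero coordinate is acceptable, but they often need several coordinates or a very small failure probability. The cost of these two demands is governed by a communication problem.

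\paragraph{Universal relation.}
In $\ur_k$, Alice and Bob hold distinct $x,y\in\{0,1\}^n$, and Bob must output $\min\{k,\|x-y\|_0\}$ distinct positions at which they differ. The case $k=1$ is the universal relation of \cite{KRW95}. In the easier problem $\ur_k^\subset$, the vectors are the indicators of sets $S$ and $T$ with $T\subsetneq S$, and Bob is also told $|S|$. We drop the subscript when $k=1$. We write $\randcom_\delta$ for the least worst-case message length of a one-way public-coin protocol that fails with probability at most $\delta$ on each input. The link to streaming is the following observation of \cite{NPW17}, which builds on \cite{JST11}.

\begin{claim}
With failure probability $\delta$, finding $\min\{k,\|z\|_0\}$ nonzero coordinates in a strict turnstile stream takes at least $\randcom_\delta(\ur_k^\subset)$ bits of memory. Finding a duplicate in a stream of $n+1$ elements of $[n]$ takes at least $\randcom_\delta(\ur^\subset)$ bits.
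\end{claim}
\begin{proof}
Alice feeds $S$ to the algorithm and sends its state. For the first problem Bob deletes $T$. For the second he appends $n+1-|S|$ distinct elements outside $T$. Either way, every valid answer lies in $S\setminus T$.
\end{proof}

\paragraph{Our main contribution:}
We give a new proof of the main theorem of \cite{NPW17}.

\begin{theorem}\label{thm:main}
Fix $\gamma>0$. Let $0<\delta\le1-\gamma$ and $1\le k\le n$, and put $t=\max\{k,\log(1/\delta)\}$. Then both $\randcom_\delta(\ur_k^\subset)$ and $\randcom_\delta(\ur_k)$ are $\Theta(\min\{n,t\log^2(n/t)\})$.
\end{theorem}

Logarithms are in base $2$. In asymptotic bounds $\log(n/t)$ stands for $\max\{1,\log(n/t)\}$, as it must when $t$ is close to $n$. The implied constants, and the threshold beyond which $n$ counts as large, depend only on $\gamma$.

The new ingredient is a black-box reduction (Lemma~\ref{lem:reduction}) that converts a small failure probability into many answers. It explains why $k$ and $\log(1/\delta)$ play the same role in the theorem. The lower bound uses nothing beyond the union bound and Jensen's inequality. The matching upper bound is proved in the appendix.

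\subsection{Related work}

Jowhari, Sa\u{g}lam, and Tardos \cite{JST11} proved an $\Omega(\log^2 n)$ lower bound for constant $\delta$ and an $O(t\log^2n)$ upper bound. The first proof of Theorem~\ref{thm:main} \cite{NPW17} compresses a set by querying Bob adaptively, and masks each answer by also deleting a random batch of elements. For small $\delta$ it needs a lemma on queries that have bounded mutual information with the coins. It also needs a bound on that information, obtained from a product of binomial ratios and an estimate of an infinite product.

Kapralov, Nelson, Pachocki, Wang, Woodruff, and Yahyazadeh \cite{KNPWWY17} added a second proof, by reduction from augmented indexing \cite{MNSW98}. It uses set families with small intersections, geometrically many copies of each item, and a hidden permutation. It then identifies the likely patterns of interaction across all scales and takes a union bound over them. Both proofs need a further argument for the dependence on $k$. Later lower bounds for graph sketching and streaming adapt or extend the encoding approach \cite{NY19,Yu21,CCMW26,CHHLT26}.

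Several of our ideas come from these papers. Randomly relabeling the universe to make Bob's answer uniform is from \cite{JST11}. Doing so adaptively, deleting a whole group of elements when one of them is found, and taking a union bound over the resulting queries are from \cite{KNPWWY17}. Deleting a random batch along with each answer is from \cite{NPW17}, as is the repeated halving in Section~\ref{sec:lower}, where we replace the encoder and decoder by a standard exponential-moment bound. To our knowledge, the use of dummies and the resulting reduction are new. They confine all adaptivity to a single scale, where the union bound can cover \emph{every} pattern.

\section{Overview of techniques}\label{sec:overview}

We route the whole lower bound through one relaxed problem.

\begin{definition}
A \emph{$(k,\eps)$-list protocol on $[n]$} is a one-way public-coin protocol in which Alice holds $S\subseteq[n]$, Bob holds $T\subseteq S$ and $|S|$, and Bob outputs a set $\Lambda\subseteq[n]$ of size at most $k$. It must satisfy
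\[
\E|\Lambda\cap(S\setminus T)|\ge\eps k\qquad\text{whenever } |S\setminus T|\in\{2k,3k,4k,\ldots\}.
\]
\end{definition}

A protocol for $\ur_k^\subset$ is already a $(k,1-\delta)$-list protocol. The interesting case is a protocol that returns a single element but rarely fails. The obvious way to get a list is to delete each answer and ask again. However, the queries then depend on the coins, and when $|S\setminus T|=u$ there are about $\binom{u}{k}$ possible queries, too many for a union bound.

Suppose instead that the undeleted elements were split into $2k$ fixed blocks, and that Bob could delete the entire block containing each answer. Every query would then be one of only $4^k$ unions of blocks. Of course Bob cannot do this, since he does not know the other elements of the block. So we let Alice add dummy elements, which Bob does know, and we relabel the universe at random. Along with each answer, Bob deletes a batch of dummies. The protocol cannot tell dummies from real elements, so the queries it sees are distributed exactly as if Bob were deleting blocks. For the same reason, a constant fraction of its answers are real. This gives the following lemma, proved in Section~\ref{sec:reduction}.

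\begin{lemma}\label{lem:reduction}
Let $k\ge 1$ be an integer. A protocol for $\ur^\subset$ on $[2n]$ with failure probability $\delta\le4^{-k-1}$ yields a $(k,1/4)$-list protocol on $[n]$ with the same message length.
\end{lemma}

It remains to show that listing is hard, which needs no adaptive queries. We give Alice a random string of $k2^L$ symbols, each $L$ bits long, and reveal it to Bob in $L$ rounds, half of the remainder at a time. With Alice's message he guesses $\Omega(k)$ symbols per round just before they are revealed. With a message fixed in advance, each guess is right with probability only $2^{-L}$. Comparing the two shows that the message has $\Omega(kL^2)$ bits. The next lemma, proved in Section~\ref{sec:lower}, makes this precise.

\begin{lemma}\label{lem:list}
Let $k,L\ge1$ be integers with $k4^L\le n$. If a $(k,\eps)$-list protocol on $[n]$ sends $s$ bits, then $s\ge kL(\eps L/2-1)$.
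\end{lemma}

Throughout, an $s$-bit protocol has its messages in $\{0,1\}^s$; allowing shorter messages changes $s$ by at most one. We let Bob produce some output of the right form on every message and input, even inconsistent ones.

\section{List Protocols from $\ur^\subset$}\label{sec:reduction}

Let $\mathcal P$ be the protocol in Lemma~\ref{lem:reduction}, with message function $\alice$, output function $\bob$, and coins $\rho$.

\subsection{Listing scheme}

The elements of $D=\{n+1,\ldots,2n\}$ are the \emph{dummies}. The players share a uniformly random permutation $\pi$ of $[2n]$, independent of $\rho$. Alice sends $M=\alice(S')$, where $S'=\pi(S\cup D)$. Bob knows $|S'|=|S|+n$ and $u=|S|-|T|\le n$. We may assume that $u=kb$ for an integer $b\ge2$, since nothing is required otherwise. Bob runs Algorithm~\ref{alg:list}, in which $C$ is the set of elements deleted so far.

\begin{algorithm}[H]
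\caption{Bob's list.}\label{alg:list}
\begin{algorithmic}[1]
\State $C\gets T\cup\{n+u+1,\ldots,2n\}$ \Comment{$u$ real elements and $u$ dummies remain}
\For{$j=0,\ldots,k-1$}
  \State $a_j\gets\pi^{-1}(\bob(M,\pi(C)))$
  \State Add $a_j$ to $C$, and then add the $b-1$ smallest elements of $D\setminus C$
\EndFor
\State \Return $\Lambda=\{a_0,\ldots,a_{k-1}\}\cap[n]$
\end{algorithmic}
\end{algorithm}

Each round deletes at most $b$ elements, so at least $b$ dummies remain at the start of every round.

\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Fix $S$ and $T$. Let $V$ consist of $n+1,\ldots,n+u$ followed by the elements of $S\setminus T$, in this order. Condition on the values of $\pi$ outside $V$. This fixes $S'$ and $W=\pi(V)$, and $\pi$ carries the order of $V$ to a uniformly random order $\prec$ on $W$, independent of $\rho$. The first $u$ elements of $W$ are images of dummies. We call the last $u$ \emph{real}.

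For nonempty $A\subseteq W$, let $f(A)=\bob(M,S'\setminus A)$. This depends only on $A$ and $\rho$, and $\Pr(f(A)\notin A)\le\delta$ for each fixed $A$. Let $g(A)=f(A)$ if $f(A)\in A$, and otherwise let $g(A)$ be the numerically smallest element of $A$. Put $A_0=W$, and for $j<k$ obtain $A_{j+1}$ from $A_j$ by deleting $g(A_j)$ and the first $b-1$ other elements under $\prec$. These $b-1$ elements are always images of dummies. Let $\mathcal E$ be the event that $f(A_j)\notin A_j$ for some $j<k$. Outside $\mathcal E$, this process is Bob's run: in round $j$ we have $\pi(C)=S'\setminus A_j$ and $\pi(a_j)=g(A_j)$.

Given $\rho$ and $A_0,\ldots,A_j$, the restriction of $\prec$ to $A_j$ is uniformly random. This follows by induction: $g(A_j)$ is determined by $\rho$ and $A_j$, and revealing which $b-1$ other elements come first says nothing about the order of the rest. We use this fact twice.

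\medskip\noindent\emph{Many answers are real.}
Each step deletes at most one real element, so the last $u-j$ elements of $A_j$ are real. The rank of $g(A_j)$ in $A_j$ is uniform. Since $b\ge2$,
\begin{equation}\label{eqn:real}
\Pr(g(A_j)\text{ is real})\ge\frac{u-j}{|A_j|}=\frac{kb-j}{2kb-jb}\ge\frac12 .
\end{equation}

\noindent\emph{Errors are rare.}
Given $\rho$ and $A_0,\ldots,A_j$, the next step deletes $g(A_j)$ together with a uniformly random set of $b-1$ other elements of $A_j$. Here is another way to generate such a sequence. Independently of $\rho$, choose a uniformly random partition of $W$ into $2k$ blocks of size $b$, and at each step delete the block containing $g(A_j)$. Given $\rho$ and the blocks deleted so far, the partition of the remaining set is still uniform, so the transition probabilities are the same.

The two processes therefore give $(\rho,A_0,\ldots,A_k)$ the same distribution, and we may compute $\Pr(\mathcal E)$ in the second. There, each $A_j$ is one of at most $4^k$ nonempty unions of blocks, and this family is independent of $\rho$. By the union bound,
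\begin{equation}\label{eqn:error}
\Pr(\mathcal E)\le4^k\delta\le\frac14 .
\end{equation}

The elements $g(A_0),\ldots,g(A_{k-1})$ are distinct, and outside $\mathcal E$ each real one gives an element of $\Lambda\cap(S\setminus T)$. By \eqref{eqn:real} and \eqref{eqn:error}, $\E|\Lambda\cap(S\setminus T)|\ge k/2-k\Pr(\mathcal E)\ge k/4$.
\end{proof}

\section{Communication Lower Bound for $\ur_k^\subset$}\label{sec:lower}

We now prove Lemma~\ref{lem:list} and deduce the lower bound of Theorem~\ref{thm:main}.

\subsection{Guessing scheme}

Let $q=2^L$ and $m=kq$. Since $mq\le n$, we may regard $[m]\times[q]$ as a subset of $[n]$. Draw $X\in[q]^m$ uniformly, and let $M$ be Alice's message on $S=\{(i,X_i):i\in[m]\}$. Independently, draw $[m]=U_0\supset U_1\supset\cdots\supset U_L$, where each set is a uniformly random half of the one before.

In round $\ell=1,\ldots,L$, Bob's input is $T_\ell=\{(i,X_i):i\notin U_{\ell-1}\}$. For any $w\in\{0,1\}^s$, let $\Lambda_\ell(w)$ be his list on message $w$ and input $T_\ell$. He scores a point for each symbol that he guesses just before it is revealed:
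\[
Z_\ell(w)=|\{i\in U_{\ell-1}\setminus U_\ell:(i,X_i)\in\Lambda_\ell(w)\}|,\qquad Z(w)=\sum_{\ell=1}^LZ_\ell(w).
\]

\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
First consider the true message. The pair $(S,T_\ell)$ is independent of the coins, and $|S\setminus T_\ell|=k2^{L-\ell+1}$. So $\Lambda_\ell(M)$ contains at least $\eps k$ elements of $S\setminus T_\ell$ in expectation. Given $X$, the coins, and $U_{\ell-1}$, each of them scores with probability $1/2$ over the choice of $U_\ell$. Hence $\E Z(M)\ge\eps kL/2$.

Next fix a string $w$, the coins, and all the sets $U_\ell$. The symbols of $X$ outside $U_{\ell-1}$ determine $Z_1(w),\ldots,Z_{\ell-1}(w)$ and $\Lambda_\ell(w)$. Given these symbols, the others are independent and uniform. If $c_i$ pairs in $\Lambda_\ell(w)$ have first coordinate $i$, then the conditional expectation of $q^{Z_\ell(w)}$ is
\[
\prod_{i\in U_{\ell-1}\setminus U_\ell}\Bigl(1+(q-1)\frac{c_i}{q}\Bigr)\le\prod_i2^{c_i}\le2^k .
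\]
Applying this for $\ell=L,\ldots,1$ and averaging gives $\E q^{Z(w)}\le2^{kL}$. By Jensen's inequality,
\[
2^{\eps kL^2/2}\le q^{\E Z(M)}\le\E q^{Z(M)}\le\sum_{w\in\{0,1\}^s}\E q^{Z(w)}\le2^{s+kL}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take an $s$-bit protocol for $\ur_k^\subset$ on $[n]$ with failure probability $\delta$. Let $N=\lfloor n/2\rfloor$ and $\eps=\min\{\gamma,1/4\}$. For each integer $1\le r\le\lceil t/6\rceil$ we obtain an $s$-bit $(r,\eps)$-list protocol on $[N]$:
\begin{itemize}
\item If $r\le k$, Bob keeps $r$ of his answers.
\item If $r>k$, then $r\ge2$ and $t>6(r-1)\ge2r+2>k$. Thus $t=\log(1/\delta)$ and $\delta\le4^{-r-1}$. Bob keeps one answer, and we apply Lemma~\ref{lem:reduction}.
\end{itemize}
Let $L_0=\lceil4/\eps\rceil$, assume $N\ge4^{L_0}$, and choose
\[
r=\min\{\lceil t/6\rceil,\lfloor N/4^{L_0}\rfloor\},\qquad L=\lfloor\log_4(N/r)\rfloor\ge L_0 .
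\]
Lemma~\ref{lem:list} gives $s\ge rL(\eps L/2-1)\ge\eps rL^2/4$. If $r=\lceil t/6\rceil$, this is $\Omega(t\log^2(n/t))$. Otherwise $r=\Omega(n)$, and so $s=\Omega(n)$. The bound carries over to $\ur_k$, of which $\ur_k^\subset$ is a special case.
\end{proof}

\appendix

\section{Appendix}

\subsection{The matching upper bound for $\randcom_\delta(\ur_k)$}

This is the subsampling protocol of \cite{JST11,NPW17}. We nest the samples, which avoids a union bound over levels, and we do sparse recovery by the classical coloring argument \cite{Wit76}. We use the Chernoff bounds in the following form: if $Y$ is a sum of independent Bernoulli variables with mean $\mu\le\nu$, then $\Pr(Y\le\mu/2)\le e^{-\mu/8}$ and $\Pr(Y\ge2\nu)\le e^{-\nu/3}$.

Alice can always send $x$ in $n$ bits, so assume $t\le n/64$. Greedily color $\{0,1\}^n$ so that distinct vectors within Hamming distance $64t$ get different colors. This uses at most $\sum_{i\le64t}\binom ni\le(en/(64t))^{64t}$ colors, so a color takes $O(t\log(n/t))$ bits. Within any ball of radius $32t$, a vector is determined by its color.

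Let $J=\lceil\log(n/t)\rceil$. The players publicly draw $[n]=H_0\supseteq H_1\supseteq\cdots\supseteq H_J$, keeping each element independently with probability $1/2$ at each step. Let $x^j$ and $y^j$ be $x$ and $y$ with the coordinates outside $H_j$ set to zero. Alice sends the colors of $x^0,\ldots,x^J$, for a total of $O(t\log^2(n/t))$ bits.

For $j=J,J-1,\ldots,0$, Bob looks for the vector within distance $32t$ of $y^j$ that has the color of $x^j$, and gives up if there is none. If this vector differs from $y^j$ in at least $k$ positions, he outputs $k$ of them and halts. If he reaches $j=0$ and finds fewer than $k$, he outputs them all.

Let $d_j=\|x^j-y^j\|_0$, which is nonincreasing in $j$. Bob recovers $x^j$ exactly whenever $d_j\le32t$, so he is always correct if $d_0\le16t$. Otherwise there is a level $1\le j^*\le J$ with $8t<\E d_{j^*}\le16t$. Since $t\ge1$, we have $4t\le d_{j^*}\le32t$ except with probability
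\[
e^{-t}+e^{-16t/3}\le2^{-t}\le\delta .
\]
In that case Bob recovers $x^j$ at every level $j\ge j^*$ that he visits, and he halts by level $j^*$ with $k$ correct positions. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
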